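\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Sn}{\mathbf S^n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Alexandrov-type theorem under gravity]{Alexandrov-type theorem for small anisotropic capillary drops under gravity and convex potentials}
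\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the small equilibrium drops on a horizontal hyperplane under gravity, for every smooth elliptic surface tension and every coefficient of partial wetting. If the Bond number is below a constant depending only on these data and the dimension, a critical point of the free energy is a finite disjoint union of translates of one convex cap. We assume no minimality, stability, symmetry, topological type or perimeter bound. For even surface tensions, the free surface may be singular away from the hyperplane. The proof also classifies the small critical points of finite perimeter in an arbitrary convex potential on the whole space. The main tool is a Heintze--Karcher-type inequality that holds separately on each bubble.
\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem \cite{Al}, a smooth connected drop in equilibrium under surface tension alone is a ball. Two of the known proofs extend in different directions. Reflection tolerates gravity: Wente \cite{We} used it to show that embedded drops on a horizontal plane are axially symmetric. It requires a surface tension with mirror symmetries. The integral method of Ros \cite{Ro} and Montiel--Ros \cite{MR}, based on the Heintze--Karcher inequality, needs no symmetry \cite{HLMG} and very little regularity. Delgadino--Maggi \cite{DM} carried it over to sets of finite perimeter. De Rosa--Kolasi\'nski--Santilli \cite{DKS} treated anisotropic energies, under a density condition that now follows from the work of Firester--Tsiamis \cite{FT}. In the half-space, this method gives the following result of Jia--Wang--Xia--Zhang.

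\begin{thmA}[\cite{JWXZ}]
A compact connected embedded anisotropic capillary hypersurface in a half-space with constant anisotropic mean curvature is a truncated Wulff shape.
\end{thmA}

Xia--Zhang \cite{XZ} and De Rosa--Neumayer--Resende \cite{DNR} obtained versions for singular capillary hypersurfaces, and Lu--Xia \cite{LX} one for immersed disks. These results all neglect gravity. The integral method needs an inequality that is an equality on the expected solution, and a drop with weight is no longer a truncated Wulff shape. So neither method applies to the equilibria of a crystal on a table, the problem of Avron--Taylor--Zia \cite{ATZ}. The same difficulty appears in Almgren's question of whether a crystal in a convex potential is convex.

Much is known about \emph{minimizers} in these problems; see \cite{Mc,FM,Ba,MM,DG,IK}. In particular, Figalli--Maggi \cite{FM} proved the convexity of small minimizers for elliptic surface tensions. For small \emph{critical points} in the whole space, Ciraolo--Maggi \cite{CM} and Delgadino--Maggi--Mihaila--Neumayer \cite{DMMN} proved, under a perimeter bound, closeness to a union of balls or Wulff shapes. Almost constant mean curvature cannot give more, since spheres can be joined by thin necks \cite{BM}. We show that for gravity, and for all convex potentials, such necks never occur.

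Let $n\ge2$. An \emph{elliptic surface tension} is a positively $1$-homogeneous function $F$, positive and smooth on $\R^{n+1}\setminus\{0\}$, with $D^2F(\nu)$ positive definite on $\nu^\perp$. The container $\cC$ is either $\R^{n+1}_+=\{x_{n+1}>0\}$ or $\R^{n+1}$. We write $E_{n+1}$ for the last coordinate vector.

\begin{definition}\label{def:A}
Let $\omega_0\in(-F(E_{n+1}),F(-E_{n+1}))$, and let $g:\R^{n+1}\to\R$ be convex. A bounded set of finite perimeter $\Om\subset\cC$ with $|\Om|>0$ is a \emph{critical point} if, for some $\lambda\in\R$, the functional
\[
\mathcal A(\Om)=\int_{\p^*\Om\cap\cC}F(\nu)\,d\cH^n+\omega_0\,\cH^n(\p^*\Om\cap\p\cC)+\int_\Om g\,dx-\lambda|\Om|
\]
is stationary along the flows of all compactly supported $C^1$ vector fields tangent to $\p\cC$. Here $\nu$ is the outer unit normal. Put $\Sigma=\overline{\p^*\Om\cap\cC}$. We call $\Om$ \emph{admissible} if:
\begin{enumerate}
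\item either $F$ is even or $\Sigma\cap\cC$ is a $C^2$ hypersurface;
\item near $\p\cC$, the set $\Sigma$ is a $C^2$ hypersurface with boundary $\Sigma\cap\p\cC$, transversal to $\p\cC$.
\end{enumerate}
\end{definition}

The interval for $\omega_0$ is the full range of partial wetting. For $F=|\cdot|$ one has $\omega_0=-\cos\theta$, where $\theta\in(0,\pi)$ is the contact angle. Our main result is the following.

\begin{theorem}\label{thm:wall}
There is $\ep_0=\ep_0(n,F,\omega_0)>0$ with the following property. Let $\Om\subset\R^{n+1}_+$ be an admissible critical point for $g=\gamma x_{n+1}+V$, where $\gamma>0$ and $V$ is convex and $\ep_0\gamma$-Lipschitz on the convex hull of $\Om$. If
\[
\gamma\,|\Om|^{2/(n+1)}\le\ep_0,
\]
then, up to a null set, $\Om$ is a finite disjoint union of horizontal translates of one cap $\operatorname{int}K\cap\R^{n+1}_+$, where $K$ is a uniformly convex body of class $C^2$. If $V$ is strictly convex, there is only one cap.
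\end{theorem}

\begin{corollary}\label{cor}
Let $g=\gamma x_{n+1}$ with $\gamma>0$. For each $v>0$ with $\gamma v^{2/(n+1)}\le\ep_0$, there is exactly one connected open admissible critical point of volume $v$ in $\R^{n+1}_+$, up to horizontal translations and null sets. It is convex.
\end{corollary}

In the whole space, condition (2) is empty. For even $F$, the next theorem therefore has no regularity hypothesis.

\begin{theorem}\label{thm:free}
There is $\ep_0=\ep_0(n,F)>0$ with the following property. Let $\Om\subset\R^{n+1}$ be an admissible critical point for a convex potential $g$ that is $L$-Lipschitz on the convex hull of $\Om$, where $L>0$. If $L|\Om|^{2/(n+1)}\le\ep_0$, then, up to a null set, $\Om$ is a finite disjoint union of translates of one uniformly convex open set of class $C^2$. If $g$ is strictly convex, $\Om$ is convex.
\end{theorem}

\begin{remark}
\begin{enumerate}
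\item The constant $\ep_0$ is independent of the potential, which may be nonsmooth and arbitrarily degenerate. This matters for gravity, which gives no horizontal confinement: nothing distinguishes two caps joined by a tiny neck from two tangent caps except the neck itself. For constant $g$, Theorem \ref{thm:free} recovers the bounded case of \cite{DM,DKS}.
\item We do not treat large drops or crystalline surface tensions, and we do not compute $\ep_0$. Regularity at the contact line is an assumption. It is used only for Young's law and Lemma \ref{lem:young}.
\end{enumerate}
\end{remark}

We now describe the proof. We first construct one convex equilibrium $K$ with the same multiplier $\lambda$ as $\Om$, and measure the distance $d$ to $\Sigma$ with homothetic copies of $K$. When $K$ is a shifted ball, $d$ is the shifted distance function of \cite{XZ}. As in \cite{MR}, we decompose $\Om$ into the rays of $d$. Stationarity under dilations then reads $\int_\Sigma\beta=0$ for an explicit density $\beta$. Without a potential, $\beta\ge0$ pointwise, and this is the classical proof. With a potential, $\beta$ can change sign even on $\p K$, and the error can be much larger than the contribution of a neck.

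We restore positivity by grouping the rays. At a fixed depth, the components of a superlevel set of $d$ are convex. We call them \emph{cores}. We prove that $\beta$ has nonnegative integral over the rays entering each core, with equality only for translates of $K$. Two estimates make this possible. Theorem \ref{thm:core} bounds the directions in which a core receives no ray, that is, the directions of the necks, by the curvature excess along the rays it does receive. Lemma \ref{lem:convex} shows that the gain from the convexity of $g$ pays for the change of shape of a displaced bubble, however flat $g$ is.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:2} contains the normalization and the ray decomposition. Section \ref{sec:3} describes the cores. The main results are proved in Section \ref{sec:4}, and $K$ is constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:2}

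\subsection{Notations}
Positive constants $c,C$ depend only on $n,F,\omega_0$. We fix a small number $\kappa$ first, and then $\ep_0$, much smaller than $\kappa$. We write $o(1)$ for a quantity that tends to $0$ with $\kappa$, uniformly in $\Om$ and $g$. Standard measures are omitted from integrals.

Scalar functions on the sphere are extended $1$-homogeneously. On a hypersurface with unit normal $\nu$ we put $A=D\nu$ and, for such a function $q$, $H_q=\tr(D^2q(\nu)A)$. We regard $D^2q(\nu)$ as an endomorphism of $\nu^\perp$. Finally, $\Pi$ is the space of translations preserving $\cC$, so that $\Pi=\p\cC$ or $\Pi=\R^{n+1}$.

\subsection{Critical points of the $\mathcal A$-functional}
We need the following known regularity result.

\begin{theorem}[\cite{FT,DKS}]\label{thm:reg}
Let $\Om$ be a critical point for an even $F$. Let $\Sigma'$ be the set of points of $\Sigma\cap\cC$ near which $\Sigma$ is a $C^2$ hypersurface. Then $\cH^n((\Sigma\cap\cC)\setminus\Sigma')=0$, and
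\[
\cH^n\big(\{(x,\nu)\in((\Sigma\cap\cC)\setminus\Sigma')\times\Sn:\ \operatorname{dist}(x-r\nu,\Sigma)=r\text{ for some }r>0\}\big)=0.
\]
\end{theorem}

Indeed, $\p^*\Om\cap\cC$ defines a varifold with bounded $F$-mean curvature. By \cite[Theorem 1.2, Corollaries 1.4 and 1.6]{FT}, which use Allard's theorem \cite{All}, it has positive lower density on its support and is a $C^{1,\alpha}$ graph near each point of $\p^*\Om\cap\cC$. Schauder estimates give the first assertion. The second is the Lusin property of the normal bundle \cite[Section 4]{DKS}. Both are trivial if $\Sigma\cap\cC$ is $C^2$, and evenness will not be used again. We take $\Om$ to be a union of components of $\cC\setminus\Sigma$.

The wetting term can be absorbed in the usual way, as in \cite{DPM}. Choose $k$ with $k_{n+1}=\omega_0$ and $-k$ interior to the convex body with support function $F$. By the divergence theorem, replacing $F(\nu)$ by $F(\nu)+k\cdot\nu$ reduces us to $\omega_0=0$. Define
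\[
\cS=\{\nu\in\Sn: DF(\nu)\in\cC\}.
\]
In the whole space, $\cS=\Sn$. In the half-space, $\cS$ consists of $E_{n+1}$ and the directions of $p+sE_{n+1}$, where $p\in\mathbf S^{n-1}$ is horizontal and $s>s_0(p)$. The function $s_0$ is smooth, because $\p_{n+1}F(p+sE_{n+1})$ has positive derivative in $s$.

Stationarity gives $H_F=\lambda-g$ on $\Sigma'$ and Young's law, $\nu\in\p\cS$ on $\Sigma\cap\p\cC$. Dilation about $x_0\in\Pi$ gives
\begin{equation}\label{eq:virial}
n\int_{\Sigma'}F(\nu)=\int_\Om\dv\big((\lambda-g)(x-x_0)\big).
\end{equation}

We also recall a Minkowski-type formula; compare \cite[Section 3]{JWXZ}. Let $\Lambda$ be a compact $C^{1,1}$ hypersurface, either closed or meeting $\p\R^{n+1}_+$ transversally from above along its boundary. Let $w=x-a$, with $a_{n+1}=0$ in the second case. For $q\in C^2(\Sn)$,
\begin{equation}\label{eq:mink}
\int_\Lambda\big(nq(\nu)-H_q\,w\cdot\nu\big)=\int_{\p\Lambda}\p_{n+1}q(\nu)\,w\cdot\bar\nu,
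\end{equation}
where $\bar\nu$ is the normalized horizontal part of $\nu$. This is the divergence theorem for the tangent field $q(\nu)w-(w\cdot\nu)Dq(\nu)$.

\subsection{Normalization and the model drop}
In Theorem \ref{thm:free}, write $V=g$ and $L'=L$. In Theorem \ref{thm:wall}, put $L'=\ep_0\gamma$. Replace $V$ by $\min_{y\in Q}(V(y)+L'|x-y|)$, where $Q$ is the closed convex hull of $\Om$. This changes nothing on $Q$ and makes $V$ convex, coercive and $L'$-Lipschitz on $\R^{n+1}$. After adding a constant to $V$ and $\lambda$, we have $\min_\Pi V=V(x_0)=0$ for some $x_0\in\Pi$. Then $g\ge0$ on $\overline\cC$.

Since $(x-x_0)\cdot\nabla g\ge g$, formula \eqref{eq:virial} and the relative isoperimetric inequality give $\lambda|\Om|^{1/(n+1)}\ge c$. The hypotheses are invariant under the scaling $\Om\mapsto s\Om$, $g\mapsto s^{-1}g(\cdot/s)$, so we may assume $\lambda=n$. Let $\ep$ be the new value of $\gamma$ or $L$, and let $\ep'$ be the new value of $L'$. Then $g$ is $2\ep$-Lipschitz and, as $|\Om|\ge c$,
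\begin{equation}\label{eq:small}
\ep\,\big(1+|\Om|^{1/(n+1)}\big)\le C\ep_0 .
\end{equation}

\begin{proposition}\label{prop:model}
After moving the origin within $\Pi$, we have $0\le V(0)\le C\ep'$, and there is a convex body $K$ with support function $h$ such that:
\begin{enumerate}
\item $\|h-F\|_{C^2(\Sn)}\le C\ep$;
\item $Dh(\nu)\in\cC$ exactly when $\nu\in\cS$, and $Dh(\nu)\in\p\cC$ exactly when $\nu\in\p\cS$;
\item $H_F=n-g$ on $\p K\cap\cC$;
\item $\int_{K_+}a\cdot\nabla g=0$ for all $a\in\Pi$, where $K_+=\operatorname{int}K\cap\cC$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{The distance function of the model}
Let $\|\cdot\|$ be the gauge of $K$, which need not be even, and set
\[
d(y)=\min_{x\in\Sigma}\|x-y\|.
\]
This function is Lipschitz, and it is locally semiconcave off $\Sigma$. If $x$ attains the minimum and $d(y)>0$, then $x-y=d(y)Dh(\nu)$ for a unique $\nu\in\Sn$. We call $\nu$ a \emph{contact normal} of $y$.

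\begin{lemma}\label{lem:young}
No point of $\Om$ has a nearest point in $\Sigma\cap\p\cC$.
\end{lemma}

\begin{proof}
The argument is that of \cite{JWXZ}. Let $x\in\Sigma\cap\p\cC$ be nearest to $y\in\Om$, with contact normal $\nu_0$. Then $\p_{n+1}h(\nu_0)<0$. Since $(y+d(y)\operatorname{int}K)\cap\cC\subset\Om$, every vector $v$ with $v\cdot\nu_0<0$ and $v_{n+1}>0$ satisfies $v\cdot\nu(x)\le0$. So $\nu(x)$ is a nonnegative combination of $\nu_0$ and $-E_{n+1}$. Convexity of $h$ gives $\p_{n+1}h(\nu(x))<0$, contrary to Young's law and Proposition \ref{prop:model}(2).
\end{proof}

For $x\in\Sigma'$ put
\[
\xi=Dh(\nu),\qquad R=D^2h(\nu),\qquad S=RA,\qquad J(t)=\det(I-tS),
\]
\[
\tau(x)=\sup\{t>0:\ x-t\xi\in\cC,\ d(x-t\xi)=t\}.
\]
The operator $S$ is self-adjoint for the scalar product $R^{-1}$, and $I-tS\ge0$ for $0\le t\le\tau$. The \emph{ray} of $x$ is $\{x-t\xi:0<t<\tau\}$. Rays are pairwise disjoint, because $K$ is strictly convex. They lie in $\Om$, and $\tau\le C|\Om|^{1/(n+1)}$. By Lemma \ref{lem:young} and Theorem \ref{thm:reg}, they cover almost all of $\Om$. The area formula gives, for integrable $f$,
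\begin{equation}\label{eq:rays}
\int_\Om f=\int_{\Sigma'}h(\nu)\int_0^{\tau}f(x-t\xi)J(t)\,dt\,d\cH^n(x).
\end{equation}

The operator $M=D^2F(\nu)R^{-1}$ is self-adjoint for the same scalar product, and $|M-I|\le C\ep$. The equation for $\Sigma'$ says that $\tr(M(I-tS))=\tr M-t(n-g(x))$. Since $I-tS\ge0$, we obtain, for $0<t\le\tau$ and $g(x)\le n$,
\begin{equation}\label{eq:trace}
t(n-g(x))\le n+C\ep,\qquad \big|\tr(I-tS)-n+t(n-g(x))\big|\le C\ep .
\end{equation}

\section{Structure theorem for the cores}\label{sec:3}

By the coarea formula, we can fix $\eta\in(\frac1{16n},\frac1{8n})$ such that $\cH^n$-almost every point of $\Om\cap\{d=1-\eta\}$ lies on a ray.

\begin{definition}
A \emph{core} is a component $Y$ of $\Om\cap\{d>1-\eta\}$ containing a point where $g\le\eta/2$. It is \emph{free} if $\overline Y\subset\cC$, and \emph{sessile} otherwise. Let $\Sigma_Y$ be the set of $x\in\Sigma'$ whose ray meets $Y$, and put
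\[
T=\nu(\Sigma_Y),\qquad \se=|S-I|^2+|\tau-1|^{n+1},\qquad \sD=\int_{\Sigma_Y}\se .
\]
A point $x\in\Sigma'$ is \emph{round} if $|S-I|+|\tau-1|+g(x)\le\kappa$. The core $Y$ is \emph{good} if the points of $\Sigma_Y$ that are not round have measure at most $\kappa\cH^n(\Sigma_Y)$.
\end{definition}

Lemma \ref{lem:cores} below shows that a core is convex. It also shows that its support function $u$ is differentiable, except possibly at $-E_{n+1}$ in the sessile case. Define
\[
m=Du-\eta Dh,\qquad
\cS_Y=\begin{cases}\Sn&\text{if $Y$ is free,}\\ \cS&\text{if $Y$ is sessile,}\end{cases}
\qquad \cS^*=\cS_Y\cup\{\nu:Du(\nu)\in\cC\}.
\]
For a sessile core and $p\in\mathbf S^{n-1}$, let
\[
\rho(p)=\inf\{r\ge0:\ Du\big(p+(s_0(p)-r)E_{n+1}\big)\in\p\cC\}.
\]
For a free core, put $\rho=0$. If $\Om=a+K_+$ with $a\in\Pi$, then $m=a$ on $\cS$ and $\rho=0$.

\begin{theorem}\label{thm:core}
If $Y$ is a good core, then $\sD\le C\kappa$. Moreover, there is a point $a$, lying in $\p\cC$ if $Y$ is sessile, such that
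\[
\cH^n(\cS^*\setminus T)+\cH^n(\cS^*\setminus\cS_Y)+\int_{\mathbf S^{n-1}}\rho+\int_{\cS^*}\big(|m-a|^2+|Dm|^2\big)\le C\sD
\]
and $\sup\rho+\sup_{\cS^*}|m-a|=o(1)$.
\end{theorem}

\subsection{Fine properties of the cores}

\begin{lemma}\label{lem:cores}
Let $Y$ be a core.
\begin{enumerate}
\item $Y$ is convex, $\operatorname{diam}Y\le C$, and $D^2e^{-d}\ge cI$ in $Y$ in the sense of distributions. On $\Sigma_Y$ we have $\frac12I\le S\le2I$ and $\tau\le2$.
\item Each point of $\overline Y$ has a neighborhood in which $\cC\cap\{d>1-\eta\}$ coincides with $Y$. If $y\in\overline Y$ and $d(y)=1-\eta$, every contact normal of $y$ is an outer normal of $Y$ at $y$.
\item If $Y$ is free, $Du$ is $C$-Lipschitz on $\Sn$. If $Y$ is sessile, $Du$ is locally Lipschitz on $\Sn\setminus\{-E_{n+1}\}$, with constant $C$ in a fixed neighborhood of $\overline\cS$.
\item We have $T\subset\cS^*$ and $x=m(\nu(x))+Dh(\nu(x))$ on $\Sigma_Y$. At almost every point of $T$, $|Dm|\le C|S-I|$.
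\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} Let $U=\Om\cap\{d>1-2\eta,\ g<\eta\}$. Suppose that the ray of $x$ meets $U$. Then $g(x)\le2\eta$ by \eqref{eq:small}, so $\tr S\ge n-3\eta$ by \eqref{eq:trace}. Also $S\le(1-2\eta)^{-1}I\le(1+3\eta)I$. Hence $S\ge(1-3n\eta)I\ge\frac12I$, and so $\tau\le2$.

Along rays, $\nabla d(x-t\xi)=-\nu/h(\nu)$. Differentiating this identity at almost every point of $U$ gives $D^2d\,\xi=0$ and, as quadratic forms on $\nu^\perp$,
\[
-D^2d=h(\nu)^{-1}(A^{-1}-tR)^{-1}\ge cI .
\]
Since $\nabla d\cdot\xi=-1$, we get $D^2e^{-d}\ge cI$ almost everywhere in $U$. By semiconvexity this holds in distributions. In the same way, $d$ is concave on every segment in $U$.

Let $Y'$ be the component of $\Om\cap\{d>1-\eta,\ g<\eta\}$ containing a given point of $Y$ with $g\le\eta/2$. The pairs joined by a segment in $Y'$ form a nonempty open subset of $Y'\times Y'$. This subset is also closed: a limit segment lies in $U$, and concavity gives $d>1-\eta$ on it. Thus $Y'$ is convex. As $e^{-d}$ is bounded and uniformly convex there, $\operatorname{diam}Y'\le C$. Hence $g<\eta$ on $\overline{Y'}$, and $Y'=Y$.

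\textbf{(2)} For a small ball $B$ centered at a point of $\overline Y$, we have $B\cap\cC\subset U$. So $B\cap\cC\cap\{d>1-\eta\}$ is convex. It meets $Y$ and therefore lies in $Y$. For the second claim, let $x$ be nearest to $y$, with contact normal $\nu$. The function $\|x-\cdot\|\ge d$ exceeds $1-\eta$ on the convex set $Y$. At $y$ it has value $1-\eta$ and gradient $-\nu/h(\nu)$. So $\nu$ is an outer normal.

\textbf{(3)} Let $y_1,y_2\in\overline Y$ have nearby outer normals $\nu_1,\nu_2$, and let $\bar y$ be their midpoint. By (1), $d(\bar y)\ge1-\eta+c|y_1-y_2|^2$. Thus $B_r(\bar y)\cap\cC\subset Y$ for $r=c|y_1-y_2|^2$. If $Y$ is free, this forces $B_r(\bar y)\subset Y$, and we take $v=\nu_1$. If $Y$ is sessile, we take the unit vector $v$ in the direction of $\nu_1+E_{n+1}$, so that $v_{n+1}\ge0$.

In both cases $\bar y+rv\in\overline Y$, and $v\cdot\nu_i\ge c$ in the regions concerned. Hence $(y_i-\bar y)\cdot\nu_i\ge cr$. Adding these inequalities gives $(y_1-y_2)\cdot(\nu_1-\nu_2)\ge c|y_1-y_2|^2$, which proves (3).

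\textbf{(4)} By (2), $Du(\nu(x))=x-(1-\eta)\xi\in\cC$ on $\Sigma_Y$. Differentiating at density points gives $Dm=A^{-1}-R=(I-S)A^{-1}$.
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:core}]
The set $\Sigma_Y$ lies on the boundary of the convex set $Y+(1-\eta)K$. So $\cH^n(\Sigma_Y)\le C$ and $\sD\le C\kappa\cH^n(\Sigma_Y)\le C\kappa$.

\medskip
\noindent\textbf{Step 1.} \emph{We have}
\begin{equation}\label{eq:missing}
\cH^n(\cS_Y\setminus T)\le C\sD+C\cH^n(T\setminus\cS_Y).
\end{equation}
Let $\mu=h\det R\,\cH^n$ on $\Sn$, and let $P=\int_{\p Y\cap\cC}h(\nu)$. By \eqref{eq:rays}, Lemma \ref{lem:cores} and the choice of $\eta$,
\[
P=\int_{\Sigma_Y}hJ(1-\eta),\qquad |Y|=\int_{\Sigma_Y}h\int_{1-\eta}^\tau J\,dt,\qquad \mu(T)=\int_{\Sigma_Y}h\det S .
\]
Expand at $S=I$, $\tau=1$. The two quantities
\[
J(1-\eta)^{\frac{n+1}n}(\det S)^{-\frac1n}\quad\text{and}\quad (n+1)\int_{1-\eta}^\tau J\,dt
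\]
are both equal to $\eta^{n+1}-\big(\frac{n+1}n\eta^n-\eta^{n+1}\big)\tr(S-I)+O(\se)$. Here we used $|\int_\tau^1J\,dt|\le C(|\tau-1|+|S-I|)^{n+1}$. H\"older's inequality now gives
\[
P^{n+1}\le\mu(T)\big((n+1)|Y|+C\sD\big)^n .
\]
The Wulff inequality gives
\[
P^{n+1}\ge\mu(\cS_Y)\big((n+1)|Y|\big)^n .
\]
For a sessile core this is Minkowski's first inequality for $Y$ and $K_+$: the support function of $K_+$ is at most $h$ and vanishes at $-E_{n+1}$, and $\mu(\cS)=(n+1)|K_+|$.

Since $Y$ is good, $|Y|\ge c\cH^n(\Sigma_Y)$. So $\mu(T)\le C|Y|$ and $\sD\le|Y|$. It follows that $\mu(\cS_Y)\le\mu(T)+C\sD$, which implies \eqref{eq:missing}.

Put $\mathcal I=\int_{\cS_Y}|Dm|^2$. By Lemma \ref{lem:cores}(3),(4) and \eqref{eq:missing},
\begin{equation}\label{eq:I}
\mathcal I\le C\sD+C\cH^n(\cS^*\setminus\cS_Y).
\end{equation}
For a free core, the last term vanishes. The theorem then follows from Poincar\'e's inequality, with $a$ the mean of $m$, and from the Lipschitz bound for $m$. From now on $Y$ is sessile.

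\medskip
\noindent\textbf{Step 2.} \emph{If $y\in\overline Y\cap\p\cC$ and $d(y)=1-\eta$, the contact normals of $y$ lie in $\overline\cS$, within $o(1)$ of each other and of $\p\cS$.}

Let $a_0$ maximize $d$ on $\overline Y$. Since $\Sigma_Y$ contains a round point, $g\le2\kappa$ on $\Sigma_Y$. Hence $1-\kappa\le d(a_0)\le1+C\kappa$ by \eqref{eq:trace}. The ray of a round point of $\Sigma_Y$ ends at a point of $\overline Y$ where $d\ge1-\kappa$. By uniform convexity of $e^{-d}$, this endpoint is within $C\sqrt\kappa$ of $a_0$.

Thus all of $Y$, except a set of volume $C\kappa$, lies in $a_0+(\eta+C\sqrt\kappa)K$. By the triangle inequality, $Y$ contains $(a_0+(\eta-\kappa)\operatorname{int}K)\cap\cC$. Since $Y$ is convex, we conclude that $Y\subset a_0+(\eta+o(1))K$.

Let $x$ be nearest to $y$, with contact normal $\nu$. Then
\[
1-\kappa\le\|x-a_0\|\le\|x-y\|+\|y-a_0\|\le1+o(1).
\]
Uniform convexity of $K$ gives
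\[
Dh(\nu)=\frac{x-y}{1-\eta}=\frac{y-a_0}\eta+o(1).
\]
The last coordinate of $x-y$ is nonnegative, and that of $y-a_0$ is nonpositive. This proves the claim.

\medskip
\noindent\textbf{Step 3.} \emph{We have $\sup\rho=o(1)$ and $\int\rho\le o(1)\,\mathcal I$.}

Fix $p\in\mathbf S^{n-1}$, and let $y$ maximize $p\cdot y$ on $\overline Y\cap\p\cC$. By Lemma \ref{lem:cores}(2), $d(y)=1-\eta$. Let $\mathcal N$ be the compact set of contact normals of $y$, and let $\ell(p)=o(1)$ be its diameter.

The horizontal parts of the vectors in $\mathcal N$ are nearly parallel and have length at least $c$. We claim that $p$ lies in the convex cone they generate. If not, there is a horizontal $v$ with $v\cdot p>0$ and $v\cdot\nu<0$ on $\mathcal N$. Then $d(y+tv)>1-\eta$ for small $t>0$. So $y+tv\in\overline Y$, contrary to the choice of $y$.

Hence some positive combination $N=p+sE_{n+1}$ of vectors in $\mathcal N$ is an outer normal of $Y$ at $y$, and $Du(N)=y\in\p\cC$. The smooth function $\p_{n+1}F$ is nonnegative on $\mathcal N$. By Taylor's formula, $\p_{n+1}F(N)\ge-C\ell(p)^2$, so $s\ge s_0(p)-C\ell(p)^2$. Therefore
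\begin{equation}\label{eq:rho}
\rho(p)\le C\ell(p)^2 .
\end{equation}
Here we used that $\p_{n+1}u(p+sE_{n+1})$ is nonnegative and nondecreasing in $s$. The same fact gives
\begin{equation}\label{eq:over}
\cH^n(\cS^*\setminus\cS)\le C\int\rho .
\end{equation}

Suppose that $\rho(p)>0$, and write $\ell=\ell(p)$. Then $s<s_0(p)$. So $\mathcal N$ lies in a ball $B_p$ of radius $C\ell$, centered at the point of $\p\cS$ over $p$. On $\mathcal N$ we have $m=y-\eta Dh$, so $m$ oscillates by at least $c\ell$ on $B_p\cap\overline\cS$. Morrey's inequality and $|Dm|\le C$ give
\[
\ell^n\le C\int_{B_p\cap\cS}|Dm|^{n+1}\le C\int_{B_p\cap\cS}|Dm|^2 .
\]
By Vitali's lemma, there are disjoint balls $B_{p_j}$ such that each $B_p$ meets some $B_{p_j}$ with $\ell(p)\le2\ell(p_j)$. With \eqref{eq:rho}, this yields
\[
\int\rho\le C\sum_j\ell(p_j)^{n+1}\le C\,\mathcal I\,\sup\ell .
\]

\medskip
\noindent\textbf{Conclusion of the proof.} By \eqref{eq:I}, \eqref{eq:over} and Step 3, $\mathcal I+\int\rho\le C\sD$. The bounds on the two measures follow from \eqref{eq:missing} and \eqref{eq:over}. On $\p\cS$ we have $0\le m_{n+1}=\p_{n+1}u\le C\rho$. Let $a$ be the horizontal part of the mean of $m$ on $\cS$. The Poincar\'e and trace inequalities give $\int_\cS|m-a|^2\le C\sD$. The remaining assertions follow because $m$ is $C$-Lipschitz near $\overline\cS$.
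\end{proof}

\section{Proof of the Alexandrov-type theorems}\label{sec:4}

Let $\nabla g$ denote a Borel choice of subgradient, and put
\[
\Psi(y)=(n+1)(n-g(y))-y\cdot\nabla g(y),\qquad
\beta(x)=nF(\nu)-h(\nu)\int_0^\tau\Psi(x-t\xi)J(t)\,dt .
\]
By \eqref{eq:virial} and \eqref{eq:rays},
\begin{equation}\label{eq:zero}
\int_{\Sigma'}\beta=0 .
\end{equation}
The following Heintze--Karcher-type inequality is the main step.

\begin{proposition}\label{prop:HK}
Every good core satisfies $\int_{\Sigma_Y}\beta\ge0$. If equality holds, the union $\Om_Y$ of the rays from $\Sigma_Y$ is, up to a null set, $a+K_+$ for some $a\in\Pi$.
\end{proposition}

We first prove an estimate for convex functions. Its constant does not depend on $|a|$.

\begin{lemma}\label{lem:convex}
For $a\in\Pi$, let $\psi(w)=g(w+a)-g(w)$ and $B=\int_{K_+}\psi$. Then $B\ge0$ and
\[
\int_{\p K\cap\cC}\psi^2\le C(\ep+B)B .
\]
\end{lemma}

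\begin{proof}
We use only convexity, the Lipschitz bound and Proposition \ref{prop:model}(4). After mollifying $g$ and subtracting a small linear function to retain (4), we may assume that $g$ is smooth. By (4) and Taylor's formula,
\[
B=\int_{K_+}\int_0^1(1-t)D^2g(w+ta)[a,a]\,dt\,dw\ge0 .
\]
Write $\psi=2q+r$, where $q(w)=g(w+a/2)-g(w)$. Convexity and (4) give $r\ge0$ and $\int_{K_+}q\ge0$. So both $\int_{K_+}r$ and $\int_{K_+}q$ lie in $[0,B]$. As $r$ is $C\ep$-Lipschitz, $r\le C(\ep+B)$ on $K_+$. The trace inequality gives
\[
\int_{\p K\cap\cC}r^2\le C\int_{K_+}(r^2+r|\nabla r|)\le C(\ep+B)B .
\]

To estimate $q$, put $f(w)=\int_0^{1/2}D^2g(w+ta)[a,a]\,dt$, so that $\int_{K_+}f\le2B$. For $w,w'\in\overline{K_+}$ and $w_s=w'+s(w-w')$,
\[
q(w)-q(w')=\int_0^{1/2}\!\!\int_0^1D^2g(w_s+ta)[a,w-w']\,ds\,dt .
\]
The Lipschitz bound gives $\int_0^1D^2g(w_s+ta)[w-w',w-w']\,ds\le C\ep$. Since $D^2g\ge0$, the Cauchy--Schwarz inequality yields
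\begin{equation}\label{eq:seg}
|q(w)-q(w')|^2\le C\ep\int_0^1f(w_s)\,ds .
\end{equation}
Integrate over $K_+\times K_+$, changing variables in $w$ for $s\ge\frac12$ and in $w'$ for $s\le\frac12$. This gives $\int_{K_+}q^2\le C\ep B+CB^2$. Next integrate \eqref{eq:seg} over $w\in\p K\cap\cC$ and $w'=\sigma w$ with $\frac12\le\sigma\le\frac34$. We obtain
\[
\int_{\p K\cap\cC}q^2\le C\int_{K_+}q^2+C\ep\int_{K_+}f\le C(\ep+B)B. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HK}]
Let $a$ be given by Theorem \ref{thm:core}. Put $w=x-a$ and $\psi(w)=g(w+a)-g(w)$.

\medskip
\noindent\textbf{Step 1.} \emph{Closing the necks.}
Let $O=Y+(1-\eta)K$ and $\Lambda=\p O$ if $Y$ is free. If $Y$ is sessile, intersect both sets with $\cC$. The map $m+Dh=Du+(1-\eta)Dh$ is a bi-Lipschitz parametrization of $\Lambda$ by its normals, whose set $\cS_O$ satisfies $\cS_Y\subset\cS_O\subset\cS^*$. So $\Lambda$ is of class $C^{1,1}$ with bounded curvatures. It contains $\Sigma_Y$, and the curvatures of $\Lambda$ and $\Sigma'$ agree almost everywhere on $\Sigma_Y$.

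We have $\Om_Y\subset O$, and $\Om_Y$ contains almost all of $Y$. Each point of $O\setminus\overline Y$ has the form $Du(\nu)+sDh(\nu)$ with $\nu\in\cS^*$ and $0<s<1-\eta$. It belongs to $\Om_Y$ if $\nu\in T$. Theorem \ref{thm:core} therefore gives
\begin{equation}\label{eq:fill}
|O\setminus\Om_Y|+\cH^n(\Lambda\setminus\Sigma_Y)\le C\sD .
\end{equation}
Note also that $|g|\le C\kappa$ on $O$ and that $|\psi(w)|\le C\kappa$ for $|w|\le C$.

\medskip
\noindent\textbf{Step 2.} \emph{With $\chi=H_F-H_h+g$ on $\Lambda$, we have}
\begin{equation}\label{eq:main}
\int_{\Sigma_Y}\beta\ \ge\ c\sD-C\int_\Lambda\chi^2+\int_{O-a}\psi .
\end{equation}
Put $\beta_0=nh\big(1-(n+1)\int_0^\tau J\,dt\big)$. Then
\[
\int_{\Sigma_Y}\beta=\int_{\Sigma_Y}\beta_0+n\int_{\Sigma_Y}(F-h)+\int_{\Om_Y}\dv(gx).
\]
By convexity, $a\cdot\nabla g(x)\ge\psi(w)$, so $\dv(gx)\ge\dv(gw)+\psi(w)$. The right side is bounded in absolute value by $C\kappa$ on $O$. By \eqref{eq:fill} and the divergence theorem,
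\[
\int_{\Om_Y}\dv(gx)\ge\int_\Lambda g\,w\cdot\nu+\int_{O-a}\psi-C\kappa\sD .
\]
In the sessile case there is no term on the wall, because $a\in\p\cC$.

Next apply \eqref{eq:mink} with $q=F-h$. If $Y$ is sessile, the normals along $\p\Lambda$ have directions $p+s(p)E_{n+1}$, where $s(p)\in[s_0(p)-\rho(p),s_0(p)]$ is the zero of $\p_{n+1}u+(1-\eta)\p_{n+1}h$. This last function is Lipschitz and increases in $s$ at rate at least $c$. So $s(p)$ is $C$-Lipschitz, and $\p\Lambda$ is a $C$-Lipschitz image of $\mathbf S^{n-1}$. Since $\p_{n+1}(F-h)$ vanishes on $\p\cS$, the boundary term is at most $C\ep\int\rho\le C\ep\sD$ in absolute value. Thus, in both cases,
\[
n\int_{\Sigma_Y}(F-h)\ge\int_\Lambda(H_F-H_h)\,w\cdot\nu-C\ep\sD .
\]
On $\Lambda$ we have $w\cdot\nu=h+(m-a)\cdot\nu$ and $|\chi|\le C\kappa$. Altogether,
\begin{equation}\label{eq:mid}
\int_{\Sigma_Y}\beta\ge\int_{\Sigma_Y}(\beta_0+\chi h)+\int_\Lambda\chi\,(m-a)\cdot\nu+\int_{O-a}\psi-C\kappa\sD .
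\end{equation}

On $\Sigma_Y$, the equation gives $\chi=n-H$, where $H=\tr S\in[\frac n2,2n]$. Let $S^\circ$ be the trace-free part of $S$. The AM--GM inequality gives $J(t)\le(1-tH/n)^n$ on $[0,\tau]$, with a gap of at least $c|S^\circ|^2$ for $t\in[\frac18,\frac14]$. Therefore
\[
\frac{\beta_0}h+\chi\ \ge\ 2n-H-\frac{n^2}H+\frac{n^2}H\Big(1-\frac{\tau H}n\Big)^{n+1}+c|S^\circ|^2\ \ge\ c\,\se-C\chi^2,
\]
because $2n-H-n^2/H=-\chi^2/H$. Insert this into \eqref{eq:mid}. Young's inequality and $\int_{\cS^*}|m-a|^2\le C\sD$ give \eqref{eq:main}.

\medskip
\noindent\textbf{Step 3.} \emph{The case where $Y$ is sessile or $\cC=\R^{n+1}$.}
Here $a\in\Pi$ and $\cS_Y=\cS$. Since $H_h=n$ on $\p K$, Proposition \ref{prop:model}(3) says that
\[
\tr\big(D^2(F-h)R^{-1}\big)+g(Dh)=0\quad\text{on }\cS .
\]
At the point of $\Lambda$ with the same normal,
\[
\chi=\tr\big(D^2(F-h)(R+Dm)^{-1}\big)+g(m+Dh).
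\]
Subtracting, we find $|\chi|\le C\ep(|Dm|+|m-a|)+|\psi(Dh)|$ on $\cS$. The other normals of $\Lambda$ have measure at most $C\sD$. Hence
\begin{equation}\label{eq:chi}
\int_\Lambda\chi^2\le C\kappa\sD+C\int_{\p K\cap\cC}\psi^2 .
\end{equation}

Since $|m-a|=o(1)$, we have $w\cdot\nu\ge c$ on $\Lambda$. Thus $\Lambda-a$ is a radial graph $\{(1+\phi(z))z:z\in\p K\cap\cC\}$. The map sending $\nu\in\cS_O$ to the corresponding $z$ is $C$-Lipschitz and onto, and $|\phi(z)|\le C|m(\nu)-a|$. So $\int\phi^2\le C\sD$. With $B=\int_{K_+}\psi$, polar coordinates give
\[
\Big|\int_{O-a}\psi-B\Big|\le C\int_{\p K\cap\cC}|\phi|\big(|\psi|+\ep|\phi|\big).
\]
Combining this with \eqref{eq:main}, \eqref{eq:chi}, Young's inequality and Lemma \ref{lem:convex}, we obtain
\[
\int_{\Sigma_Y}\beta\ \ge\ c\sD+B-C\int_{\p K\cap\cC}\psi^2\ \ge\ c\sD+\frac B2,
\]
because $0\le B\le C\kappa$. If the left side vanishes, then $\sD=0$. It follows that $\phi=0$, so $O=a+K_+$, and $|O\setminus\Om_Y|=0$ by \eqref{eq:fill}.

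\medskip
\noindent\textbf{Step 4.} \emph{The case of a free core in the half-space.}
Now $T$ contains a normal within $o(1)$ of $-E_{n+1}$. The corresponding point of $\Sigma_Y$ is $a+Dh(-E_{n+1})+o(1)$ and lies in $\cC$. So $a_{n+1}\ge c$. Recall that $V\ge0$ on $\p\cC$, that $V(0)\le C\ep'$ and that $\ep'=\ep_0\ep$. For $w\in O-a$, this gives
\[
\psi(w)=\ep a_{n+1}+V(w+a)-V(w)\ge\ep a_{n+1}-\ep'(a_{n+1}+C)\ge c\ep .
\]
Let $b=\inf_{O-a}\psi$, so that $c\ep\le b\le C\kappa$. On $\Lambda$ we have $|\chi|\le C\ep+\psi(w)\le Cb$. By \eqref{eq:main}, $\int_{\Sigma_Y}\beta\ge cb-Cb^2>0$.
\end{proof}

A pointwise estimate suffices for the rest of $\Sigma'$.

\begin{lemma}\label{lem:crude}
We have $\beta\ge-C\ep$ on $\Sigma'$. For each $\kappa>0$ there is $c_\kappa>0$ such that, if $\ep_0$ is small enough, $\beta\ge c_\kappa$ at every point that is not round.
\end{lemma}

\begin{proof}
If $\Psi\le0$ along the ray of $x$, then $\beta\ge nF(\nu)\ge c$. Assume otherwise. Convexity gives $y\cdot\nabla g(y)\ge g(y)-g(0)$, so
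\[
\Psi\le n(n+1)-(n+2)g+C\ep .
\]
By \eqref{eq:small}, $g$ varies by at most $C\ep_0$ along the ray. Hence $\sigma=g(x)/n$ lies in $[0,\frac{n+1}{n+2}+C\ep_0]$, and \eqref{eq:trace} gives $\tau\le n+3$. So in fact $\Psi\le n(n+1)(1-\sigma-\frac\sigma{n+1})+C\ep$ along the ray. By \eqref{eq:trace} and the AM--GM inequality,
\[
j:=(n+1)(1-\sigma)\int_0^\tau J\,dt\le1-\big(1-\tau(1-\sigma)\big)_+^{n+1}+C\ep .
\]
Therefore
\[
\beta\ge nh(\nu)\Big(1-j+\frac{j\sigma}{n+1}\Big)-C\ep\ge-C\ep .
\]
Suppose that $\ep\to0$ and $\limsup\beta\le0$ along a sequence of configurations. Then $j\to1$, $\sigma\to0$ and $\liminf\tau\ge1$. By \eqref{eq:trace}, $\tau\to1$ and $\tr S\to n$. Since $S\le\tau^{-1}I$, this forces $S\to I$. So the points are eventually round.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:wall} and \ref{thm:free}]
Fix $\kappa$ so that Proposition \ref{prop:HK} holds. Then take $\ep_0$ so small that Lemma \ref{lem:crude} holds with $C\ep<\kappa c_\kappa$. Split $\Sigma'$ into the countably many disjoint sets $\Sigma_Y$ and a remainder.

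The ray of a round point enters a core, so $\beta\ge c_\kappa$ on the remainder. If $Y$ is not good, then
\[
\int_{\Sigma_Y}\beta\ge(\kappa c_\kappa-C\ep)\cH^n(\Sigma_Y)>0.
\]
If $Y$ is good, then $\int_{\Sigma_Y}\beta\ge0$. By \eqref{eq:zero}, the remainder is null, every core is good, and equality holds in Proposition \ref{prop:HK} for each core. Thus $\Om$ is, up to a null set, a disjoint union of sets $a_i+K_+$ with $a_i\in\Pi$. There are finitely many, because $|\Om|<\infty$.

Each translate satisfies $H_F=n-g$, so $g(a_i+w)=g(w)$ on $\p K\cap\cC$. If there are two translates, the divergence theorem gives
\[
\int_{K_+}(a_1-a_2)\cdot\big(\nabla V(a_1+w)-\nabla V(a_2+w)\big)\,dw=0 .
\]
This is impossible when $V$ is strictly convex on the convex hull of $\Om$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
When $V=0$ we do not modify $V$, since coercivity is used only to construct $K$. By Remark \ref{rem:IFT}, we can choose $K=K(\ep)$ depending only on $\ep=\gamma n^2/\lambda^2$, in a $C^1$ way up to $\ep=0$. The proof above shows that a connected critical point is a horizontal translate of $(\ep/\gamma)^{1/2}K_+(\ep)$. Conversely, these caps are critical points. Their volume $(\ep/\gamma)^{(n+1)/2}|K_+(\ep)|$ increases strictly from $0$ for small $\ep$. The corollary follows, after decreasing $\ep_0$ if necessary.
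\end{proof}

\appendix
\section{Construction of the model drop}\label{app}

Fix $\alpha\in(0,1)$. Let $\mathcal X$ be the space of $\varphi\in C^{2,\alpha}(\overline\cS)$ that satisfy $\p_{n+1}\varphi=0$ on $\p\cS$ and are $L^2$-orthogonal to the functions $a\cdot\nu$, $a\in\Pi$. Write $\Phi=(D^2F)^{-1}D^2\varphi$.

For small $\varphi\in\mathcal X$, the map $D(F+\varphi)$ parametrizes a hypersurface $\Lambda_\varphi$ by its normals. Together with $\p\cC$, it bounds a domain $B_\varphi$. On $\Lambda_\varphi$,
\[
H_F=\tr(I+\Phi)^{-1}=n-\tr\Phi+\mathcal Q(\varphi),\qquad\|\mathcal Q(\varphi)\|_{C^\alpha}\le C\|\varphi\|^2_{C^{2,\alpha}} .
\]
Since $\p_{n+1}F=0$ on $\p\cS$, formula \eqref{eq:mink} with two different centers and the divergence theorem give
\begin{equation}\label{eq:flux}
\int_{\Lambda_\varphi}(H_F-n)\,b\cdot\nu=0\qquad\text{for all }b\in\Pi .
\end{equation}

\begin{lemma}\label{lem:iso}
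The map $(\varphi,b)\mapsto\tr\Phi+b\cdot\nu$ is an isomorphism from $\mathcal X\times\Pi$ onto $C^\alpha(\overline\cS)$.
\end{lemma}

\begin{proof}
The operator is elliptic and the boundary condition is regular oblique, so the map is Fredholm of index zero. Suppose that $\tr\Phi+b\cdot\nu=0$. Linearizing \eqref{eq:flux} gives $\int_\cS(b\cdot\nu)\tr\Phi\,\det D^2F=0$. So $b=0$ and $\tr\Phi=0$.

The volume $v(s,t)$ of the domain determined by $sF+t\varphi$ satisfies
\[
\p_sv=\int_\cS F\det(sI+t\Phi)\det D^2F,\qquad \p_tv=\int_\cS\varphi\det(sI+t\Phi)\det D^2F .
\]
Computing $\p_s\p_t^2v(1,0)$ from each formula, we get
\[
\int_\cS F\big((\tr\Phi)^2-\tr(\Phi^2)\big)\det D^2F=(n-1)\int_\cS\varphi\tr\Phi\,\det D^2F .
\]
Since $\Phi$ is diagonalizable with real eigenvalues, $\Phi=0$. So $\varphi$ is linear, and hence zero by the definition of $\mathcal X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
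Put the origin at the minimum point $x_0$ of $V$ on $\Pi$. Choose $r_0$ so that $B_\varphi\subset B_{r_0}(0)$ for all small $\varphi$. The set
\[
G=\{a\in\Pi:V(a)\le3r_0\ep'\}
\]
is compact and convex, and it contains $0$. Given $a\in G$ and a small $\varphi\in\mathcal X$, use Lemma \ref{lem:iso} to find $(\tilde\varphi,b)$ with
\[
\tr\tilde\Phi+b\cdot\nu=\mathcal Q(\varphi)+g\big(a+D(F+\varphi)\big).
\]
Let $Z$ be the projection onto $\Pi$ of $\int_{a+B_\varphi}\nabla g$, and let $\tilde a$ be the point of $G$ nearest to $a-Z$.

We have $\|\tilde\varphi\|_{C^{2,\alpha}}\le C\|\varphi\|_{C^{2,\alpha}}^2+C\ep$. So, for a suitable constant $C_1$, the map $(\varphi,a)\mapsto(\tilde\varphi,\tilde a)$ preserves $\{\|\varphi\|_{C^{2,\alpha}}\le C_1\ep\}\times G$. This set is convex and compact for the $C^2$ topology. The map is continuous for that topology, by compactness and the uniqueness in Lemma \ref{lem:iso}. Schauder's theorem provides a fixed point $(\varphi,a)$.

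At the fixed point, $Z\cdot a\le0$, because $0\in G$. If $V(a)=3r_0\ep'$, then
\[
a\cdot\nabla g(a+w)\ge V(a+w)-V(w)\ge r_0\ep'\qquad\text{for }|w|\le r_0,
\]
which would give $Z\cdot a>0$. So $a$ is interior to $G$ in $\Pi$, and $Z=0$.

On $a+\Lambda_\varphi$ we have $H_F-n+g=b\cdot\nu$. Multiplying by $b\cdot\nu$ and using \eqref{eq:flux}, we find $\int(b\cdot\nu)^2=b\cdot Z=0$. Thus $b=0$.

Now move the origin to $a$. Extend $\varphi$ to $\Sn$ with $C^{2,\alpha}$ norm at most $C\ep$, and put $h=F+\varphi$. This gives (1), (3) and (4). Property (2) holds because $\p_{n+1}h(p+sE_{n+1})$ is strictly increasing in $s$ and vanishes at $s_0(p)$.
\end{proof}

\begin{remark}\label{rem:IFT}
If $g=\ep x_{n+1}$, then $Z=0$ automatically and we may take $a=0$. The equation $\tr\Phi+b\cdot\nu=\mathcal Q(\varphi)+\ep\,\p_{n+1}(F+\varphi)$ is smooth in $(\varphi,b,\ep)$. By Lemma \ref{lem:iso} and the implicit function theorem, it has a solution depending smoothly on $\ep$ near $0$. As above, $b=0$.
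\end{remark}

\end{document}
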